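\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Ai}{Ai}
\allowdisplaybreaks

\begin{document}
\title[Variance of the discrete Hammersley process]{The variance of the discrete Hammersley process with boundaries: order and exact asymptotics for all parameters}
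\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciech and Georgiou proved that, for fixed bulk and boundary densities, the last passage time of the stationary discrete Hammersley process has variance of order $N^{2/3}$ in the characteristic direction. We determine the variance up to absolute constants for all densities and all endpoints. We also give its exact asymptotics, uniformly in the parameters, under the single condition $(1-p)\sqrt{pmn}\to\infty$, where $p$ is the bulk density and $(m,n)$ is the endpoint.

The asymptotics are described by one explicit function of two variables. At one extreme it reduces to the variance of the Baik--Rains law, which identifies the constant in front of $N^{2/3}$. At the other extreme, reached next to a flat edge of the shape function, the exponent $2/3$ is replaced by $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

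\subsection{The model and the question}
Mark each site of $\N^2$ independently with probability $p$. The passage time of the discrete Hammersley process is the largest number of marked sites in $[1,m]\times[1,n]$ that can be listed with both coordinates strictly increasing. Sepp\"al\"ainen \cite{Sep} computed its shape function, which is curved for $p<n/m<1/p$ and flat outside this cone. Suitable Bernoulli weights on the axes, indexed by a density $u$, make the increments of the passage time $G^{(u)}_{m,n}$ stationary \cite{BEGG,CiG}.

The main theorem of Ciech and Georgiou \cite[Theorem 2.3]{CiG} is that
\begin{equation}\label{eq:old}
C_1(p,u)N^{2/3}\le \Var G^{(u)}_{N,n_u(N)}\le C_2(p,u)N^{2/3},\qquad n_u(N)=\Big\lfloor \frac Np\big(p+(1-p)u\big)^2\Big\rfloor .
\end{equation}
In this paper all four parameters $p,u,m,n$ are free. Theorem \ref{thm:order} gives two-sided bounds with absolute constants and no hypothesis. Theorem \ref{thm:asym} replaces the bounds by an asymptotic equivalence.

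\subsection{Solvable stationary models and their variance}
The proof of \eqref{eq:old} follows the coupling method of \cite{CaG,BCS}. That method has since been strengthened by a generating function identity of Rains \cite{Rai}, for which Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} found a proof by change of measure. For exponential weights it now gives the order of all central moments \cite{EGO}.

The limit law of stationary growth was found by Baik and Rains \cite{BR00}. For TASEP, convergence in law is due to Ferrari and Spohn \cite{FS}, and convergence of moments to Baik, Ferrari and P\'ech\'e \cite{BFP14}. The results closest to ours concern the stochastic six-vertex model. Aggarwal \cite{Agg} proved the Baik--Rains limit for fixed parameters, and Landon and Sosoe \cite{LS} proved tail bounds which upgrade it to convergence of the variance. Exchanging $0$ and $1$ in the vertical increments turns the discrete Hammersley process into a stochastic six-vertex model with one vanishing weight. This case is excluded in \cite{Agg,LS}, but our conclusion for fixed $p$ and $u$ is the expected analogue of theirs.

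The new point here is the whole parameter range. The bounds of \cite{LS} keep the boundary densities away from $0$ and $1$. Without such a restriction both the exponent and the limit law can change, and we find exactly when and how they do. For models without boundaries, convergence to the Airy line ensemble along general parameter sequences was proved in \cite{DNV}.

\subsection{Approaching the flat edge}
As $u$ tends to $1$ or $0$, the characteristic direction tends to a flat edge. The model without boundaries was studied in that region in \cite{Geo,GO}. For the stationary model with fixed $p$, we find a transition at $1-u\asymp N^{-1/2}$. Further from the edge the variance has order $(1-u)^{4/3}N^{2/3}$, and closer to it the order is $(1-u)N^{1/2}$. At the transition the passage time has a discrete limit law. Heuristically, the zeros among the horizontal increments then behave like the Brownian motions with one-sided collisions of \cite{FSW}. We do not use this picture in the proofs.

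\subsection{Structure of the paper}
Section \ref{sec:model} contains the statements. Section \ref{sec:burke} compares the variance with a binomial mean deviation and bounds exponential moments. Section \ref{sec:det} gives two determinantal formulas. The first implies a log-concavity property, which takes the place of exit point estimates. The order of the variance is found in Section \ref{sec:order}, the limit laws in Section \ref{sec:limits}, and the uniform asymptotics in Section \ref{sec:final}.

\subsection{Common notation}
Unless a dependence is indicated, $c$ and $C$ are positive absolute constants, as are the constants implied by $\asymp$ and $O(\cdot)$. In Sections \ref{sec:limits} and \ref{sec:final} we work along sequences of parameters, omit the index, and allow constants to depend on the sequence. We write $x\sim y$ for $x/y\to1$. The letter $Z$ denotes a standard normal variable, and $[z^j]$ extracts a Laurent coefficient. The odds of a $\Ber(x)$ variable are $x/(1-x)$.

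\section{The invariant model and the main results}\label{sec:model}

\subsection{The boundary model and the order of its variance}
Let $p,u\in(0,1)$ and
\[
v=\frac{p(1-u)}{u+p(1-u)},\qquad a=\frac u{1-u},\qquad b=\frac v{1-v},\qquad\text{so that } ab=p .
\]
For $i,j\ge1$ take independent weights $\omega_{i,j}$, $\omega_{i,0}$, $\omega_{0,j}$ with laws $\Ber(p)$, $\Ber(u)$, $\Ber(v)$. Put $S_k=\sum_{i=1}^k\omega_{i,0}$ and $W_l=\sum_{j=1}^l\omega_{0,j}$. The passage times are given by $G_{k,0}=S_k$, $G_{0,l}=W_l$ and
\[
G_{i,j}=\max\{G_{i-1,j},\,G_{i,j-1},\,G_{i-1,j-1}+\omega_{i,j}\}.
\]
We write $G=G^{(u)}_{m,n}$, where $m,n\ge1$. Its mean is $\mu=mu+nv$. Define
\begin{gather*}
A=mu(1-u),\qquad B=nv(1-v),\qquad D=A-B,\\
\e=(1-u)(1-v),\qquad t=(1-p)\sqrt{pmn},\qquad K=\e^2t .
\end{gather*}
The characteristic direction is $D=0$, and $t$ plays the role of time. \emph{Transposition}, the exchange of $(m,u)$ with $(n,v)$, preserves the law of $G$ and the numbers $\mu,\e,t,K$. It changes the sign of $D$.

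\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that, for all $p,u\in(0,1)$ and $m,n\ge1$,
\[
c\le\frac{\Var G^{(u)}_{m,n}}{|D|+\e\min\{t,\ t^{1/2}+\e^{1/3}t^{2/3}\}}\le C .
\]
\end{theorem}

Thus for $D=0$ the variance has order $\e t$ when $t\le1$, order $\e t^{1/2}$ when $1\le t\le\e^{-2}$, and order $\e^{4/3}t^{2/3}$ when $t\ge\e^{-2}$.

\subsection{The limit laws}
One formula describes $G$ and both of its non-Gaussian limits. Let $\mathbb X$ be $\Z$ with counting measure or $\R$ with Lebesgue measure. Let $f,\tilde f$ be functions on $\mathbb X$ that are bounded by a multiple of $e^{-x}$ on each half-line $[s,\infty)$. Put
\[
U(x)=\int_{y>x}f(y)\,dy,\qquad \tilde U(x)=\int_{y>x}\tilde f(y)\,dy,\qquad L(x,y)=\int_{r>0}f(x+r)\tilde f(y+r)\,dr .
\]
Given $s\in\mathbb X$, restrict all kernels, pairings and the constant function $\one$ to $\mathbb X\cap[s,\infty)$. For $\nu\in\R$ define
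\begin{equation}\label{eq:Psi}
\begin{split}
\Psi[f,\tilde f,\nu](s)={}&\big(s-\nu+\langle\tilde U,\one\rangle-\sigma\big)\det(I-L)\\
&+\sigma\det\big(I-L-\sigma^{-1}(L\one-U)\otimes(\one-\tilde U)\big).
\end{split}
\end{equation}
The determinants are Fredholm series. A determinant is affine in a rank one perturbation, so the value does not depend on $\sigma>0$. When $I-L$ is invertible it equals
\begin{equation}\label{eq:Psi2}
\det(I-L)\Big(s-\nu+\langle\tilde U,\one\rangle-\big\langle \one-\tilde U,(I-L)^{-1}(L\one-U)\big\rangle\Big).
\end{equation}

On $\mathbb X=\R$ take $f^w(x)=e^{2w^3/3+wx}\Ai(x+w^2)$. Then $\partial_s\Psi[f^w,f^{-w},0](s)$ is the distribution function of the Baik--Rains law $\mathrm{BR}_w$. Indeed, after conjugation by $e^{2w^3/3+wx}$, \eqref{eq:Psi2} is the standard formula for this law; see \cite{BFP10} and \cite[Definition 1.3]{Agg}. Let $g(w)$ be the variance of $\mathrm{BR}_w$. Numerically $g(0)\approx1.1504$ \cite{PS}.

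On $\mathbb X=\Z$, for $\kappa>0$ and $d\in\R$, take
\begin{gather*}
H(y)=\exp\Big((\kappa+d)(y-1)-\frac\kappa2(y-1)^2\Big),\\
f^{\kappa,d}(j)=[y^{-j}]H(y),\qquad \tilde f^{\kappa,d}(j)=\frac1{2\pi\ii}\int_{1-\ii\infty}^{1+\ii\infty}\frac{dy}{y^{j+1}H(y)} .
\end{gather*}
We will show that there is an integer valued random variable $\Xi_{\kappa,d}$ with
\[
\E(k-\Xi_{\kappa,d})^+=\Psi[f^{\kappa,d},\tilde f^{\kappa,d},-\kappa-d](k),\qquad k\in\Z.
\]
Our scaling function is $V(\kappa,d)=\Var\Xi_{\kappa,d}$.

\subsection{Exact asymptotics}
In the next two theorems $(p,u,m,n)$ runs through an arbitrary sequence. The normalization $u\ge v$ can always be arranged by transposition.

\begin{theorem}\label{thm:asym}
If $u\ge v$ and $t\to\infty$, then
\[
\Var G^{(u)}_{m,n}\sim V(K,D).
\]
If moreover $K\to\infty$, both sides are asymptotic to $K^{2/3}g\big(D/(2K^{2/3})\big)$. If instead $K\to0$, both sides are asymptotic to $\E|D+\sqrt K Z|$.
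\end{theorem}

\begin{theorem}\label{thm:laws}
The following limits hold in distribution and for all moments.
\begin{enumerate}
\item[(a)] If $K\to\infty$ and $D/(2K^{2/3})\to w\in\R$, then $(G-\mu)/K^{1/3}\to\mathrm{BR}_w$.
\item[(b)] If $u\ge v$, $t\to\infty$, $K\to\kappa\in(0,\infty)$ and $D\to d\in\R$, then $G-m\to\Xi_{\kappa,d}$.
\item[(c)] If $|D|/(1+K^{2/3})\to\infty$, then $(G-\mu)/|D|^{1/2}\to Z$.
\end{enumerate}
\end{theorem}

For the rectangles of \eqref{eq:old} we obtain the following.

\begin{corollary}\label{cor}
For fixed $p,u\in(0,1)$,
\[
\lim_{N\to\infty}\frac{\Var G^{(u)}_{N,n_u(N)}}{N^{2/3}}=g(0)\Big(\frac{(1-p)u^2(1-u)^2}{p+(1-p)u}\Big)^{2/3}.
\]
For fixed $p$ and $u=1-N^{-\gamma}$,
\[
\Var G^{(u)}_{N,n_u(N)}\sim
\begin{cases}
g(0)(1-p)^{2/3}N^{(2-4\gamma)/3},&0<\gamma<1/2,\\
V(1-p,0),&\gamma=1/2,\\
\sqrt{2(1-p)/\pi}\;N^{1/2-\gamma},&\gamma>1/2 .
\end{cases}
\]
\end{corollary}

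\begin{remark}
By Theorem \ref{thm:order}, $\Var G\to\infty$ if and only if $|D|+K\to\infty$. So (a) and (c) account for all subsequential limit laws with diverging variance. Some condition on $t$ is needed in Theorem \ref{thm:asym}: for $D=0$ and $t\to0$ the variance has order $\e t$, while $V(K,0)$ has order $\e\sqrt t$. We do not obtain a rate of convergence in Theorem \ref{thm:asym}.
\end{remark}

\section{Burke's property and first bounds}\label{sec:burke}

We use Burke's property in the form of \cite[Lemma 3.3]{CiG}: along a down-right path the increments of $G_{i,j}$ are independent, with law $\Ber(u)$ on horizontal edges and $\Ber(v)$ on vertical edges. In particular $G-W_n$ has law $\Bin(m,u)$ and $G-S_m$ has law $\Bin(n,v)$.

Put $\chi=u(1-u)$, $\tilde\chi=v(1-v)$, $\vartheta=p+(1-p)u$ and $K_*=(1-u-v)B$. From $uv=p\e$ we get
\begin{equation}\label{eq:id}
1-u-v=(1-p)\e,\qquad \e t=(1-p)\sqrt{AB},\qquad K=(1-u-v)\sqrt{AB}.
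\end{equation}
Also $\tilde\chi=p\chi/\vartheta^2$. Since $u+v<1$ and $|B-\sqrt{AB}|\le|D|$,
\begin{equation}\label{eq:Kstar}
\chi\le\e,\qquad\tilde\chi\le\e,\qquad |K_*-K|\le\e|D| .
\end{equation}
If $u\ge v$, then $v<1/2$ and so $\e\le1-u\le2\e$.

\subsection{Comparison with a binomial variable}

\begin{lemma}\label{lem:bin}
We have $|D|\le\Var G\le A+B$. If $\beta$ has law $\Bin(n,p)$ and $\Delta=B-\chi np$, then
\begin{equation}\label{eq:bin}
\big|\Var G-\chi\,\E|\beta-m|\,\big|\le\Delta,\qquad \chi(m-np)=D+\Delta .
\end{equation}
If $u\ge v$, then $\Delta\le4K_*$.
\end{lemma}

\begin{proof}
Let $X=\Cov(S_m,G)$ and $Y=\Cov(W_n,G)$. Expanding $\Var(G-S_m)=B$ and $\Var(G-W_n)=A$ gives the variance identity used in \cite{CaG,BCS,CiG},
\begin{equation}\label{eq:varid}
\Var G=2X-D=2Y+D=X+Y .
\end{equation}
Call a boundary site \emph{pivotal} if changing its weight from $0$ to $1$ raises $G$. Then
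\[
X=\chi\sum_{i=1}^m\P\{(i,0)\text{ is pivotal}\},\qquad Y=\tilde\chi\sum_{j=1}^n\P\{(0,j)\text{ is pivotal}\}.
\]
Hence $0\le X\le A$ and $0\le Y\le B$, and the first claim follows.

Let $M_k$ and $M_l'$ be the lengths of the longest strictly increasing chains of marked sites in $(k,m]\times[1,n]$ and $[1,m]\times(l,n]$. Then
\begin{equation}\label{eq:max}
G=\max_{0\le k\le m}(S_k+M_k)\vee\max_{0\le l\le n}(W_l+M'_l).
\end{equation}
The site $(i,0)$ is pivotal exactly when, with $\omega_{i,0}$ set to $0$,
\[
\max_{k\ge i}(S_k-S_{i-1}+M_k)\ge\max_{k<i}(S_k-S_{i-1}+M_k)\vee\max_l(W_l-S_{i-1}+M'_l).
\]
This event is increasing in the weights on the horizontal axis and decreasing in those on the vertical axis. For $(0,j)$ the monotonicities are reversed. So we get an upper bound on $X$ and a lower bound on $Y$ by computing the pivotal probabilities with all other horizontal weights equal to $1$ and all other vertical weights equal to $0$.

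A rectangle with $k$ columns and $l$ rows contains a chain of length $k$ with probability $\P\{\Bin(l,p)\ge k\}$. To see this, scan the rows upwards and inspect, in each, the first column not yet used. With the extreme boundary above, $(i,0)$ is pivotal if and only if $M_{i-1}\le m-i$, and $(0,j)$ is pivotal if and only if $M'_j=m$. Therefore
\begin{align*}
X&\le\chi\sum_{i=1}^m\P\{\beta\le m-i\}=\chi\,\E(m-\beta)^+,\\
Y&\ge\tilde\chi\sum_{l=0}^{n-1}\P\{\Bin(l,p)\ge m\}=\frac{\tilde\chi}{p}\,\E(\beta-m)^+\ge\chi\,\E(\beta-m)^+ .
\end{align*}
The identity $\chi(m-np)=D+\Delta$ is the definition of $\Delta$. Inserting the two bounds in \eqref{eq:varid} gives \eqref{eq:bin}. Finally $\Delta=(1-\vartheta^2)B\le2(1-p)(1-u)B$, which is at most $4K_*$ when $u\ge v$.
\end{proof}

\subsection{Exponential moments}
Define
\[
F(z)=\frac{(1-u+uz)^m}{(1-v+v/z)^n},\qquad \tilde F(z)=\frac1{F(1/z)},\qquad \Lambda(s)=\log F(e^s).
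\]
Transposition exchanges $F$ and $\tilde F$. The next expansion is the source of the uniformity in our results, because its error involves only $D$ and $K$, and not the possibly much larger $A$ and $B$.

\begin{lemma}\label{lem:taylor}
For complex $|s|\le1/2$ we have $\Lambda''(s)=D+2Ks+O(|D||s|+K|s|^2)$, and hence
\[
\Lambda(s)=\mu s+\frac D2s^2+\frac K3s^3+O\big(|D||s|^3+K|s|^4\big).
\]
\end{lemma}

\begin{proof}
Let $E(x,s)=e^s(1-x+xe^s)^{-2}$. Uniformly for $x\in[0,1]$ and $|s|\le1/2$, we have $E=1+O(|s|)$ and $\partial_xE=-2s+O(|s|^2)$. Thus
\[
\Lambda''(s)=DE(u,s)+B\big(E(u,s)-E(1-v,s)\big)=D(1+O(|s|))+K_*(2s+O(|s|^2)).
\]
Now use \eqref{eq:Kstar}, $\Lambda(0)=0$ and $\Lambda'(0)=\mu$.
\end{proof}

The following lemma rests on Rains' identity \cite{Rai}, which we derive as in \cite{EJS}.

\begin{lemma}\label{lem:mgf}
For $\lambda>0$,
\[
F(e^\lambda)\vee\tilde F(e^\lambda)\le\E e^{\lambda G}\le F(e^\lambda)+\tilde F(e^\lambda).
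\]
\end{lemma}

\begin{proof}
Let $\P'$ have density proportional to $e^{-\lambda W_n}$ with respect to $\P$. This only lowers the Bernoulli parameter on the vertical axis. Since $G-W_n$ has law $\Bin(m,u)$ under $\P$, we have $\E'e^{\lambda G}=F(e^\lambda)$. As $G$ is increasing in the weights, $\E e^{\lambda G}\ge F(e^\lambda)$. The first maximum $G^{\rm hor}$ in \eqref{eq:max} does not involve the vertical axis, so $\E e^{\lambda G^{\rm hor}}=\E'e^{\lambda G^{\rm hor}}\le F(e^\lambda)$. These bounds and their transposes prove the lemma.
\end{proof}

\section{Determinantal formulas}\label{sec:det}

We encode the law of $G$ by
\[
\Phi(k)=\E(k-G)^+=\sum_{j<k}\P\{G\le j\},\qquad k\in\Z .
\]
This function vanishes for $k\le0$ and is positive for $k\ge1$. For a Laurent series $\varphi$ let $T_k(\varphi)=\det([z^{i-j}]\varphi)_{1\le i,j\le k}$, with $T_0=1$. We quote two results.

\smallskip
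\noindent\emph{The Toeplitz formula} \cite[Theorems 2.1, 5.2 and 7.1]{BR01}. Let $x,y\in[0,1)$ and $r=\sqrt p$. Give independent multiplicities to the sites of $\{0,\dots,m\}\times\{0,\dots,n\}$. In the bulk they are geometric, equal to $k\ge0$ with probability $(1-p)p^k$. At the origin the multiplicity is geometric with $xy$ in place of $p$. On the horizontal and vertical axes they are Bernoulli with odds $ry$ and $rx$. Let $\mathcal L$ be the length of the longest weakly increasing chain in this multiset in which, in each coordinate, only the value $0$ may repeat. Then
\begin{equation}\label{eq:BR}
\P\{\mathcal L\le k\}=\P\{\mathcal L=0\}\,T_k(\varphi),\qquad \varphi(z)=\frac{(1+xz)(1+y/z)}{(1-rz)^m(1-r/z)^n}.
\end{equation}

\noindent\emph{The Borodin--Okounkov formula} \cite{BO}. Let $\varphi=\varphi_+\varphi_-$, where $\varphi_\pm=\exp\sum_{j\ge1}c_{\pm j}z^{\pm j}$ and both series converge in a common annulus. Then
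\begin{equation}\label{eq:BO}
\begin{gathered}
T_k(\varphi)=e^{\sum_{j\ge1}jc_jc_{-j}}\det(I-L')_{\ell^2\{k,k+1,\dots\}},\\
L'(i,j)=\sum_{l\ge1}[z^{i+l}]\frac{\varphi_-}{\varphi_+}\cdot[z^{-j-l}]\frac{\varphi_+}{\varphi_-}.
\end{gathered}
\end{equation}

\subsection{Log-concavity}
The variable $\mathcal L$ is the multiplicity at the origin plus an independent passage time $G'$, whose boundary odds are $ry$ and $rx$. So \eqref{eq:BR} says that
\begin{equation}\label{eq:toep}
\sum_{j=0}^k(xy)^j\,\P\{G'\le k-j\}=\frac{(1-p)^{mn}}{(1+ry)^m(1+rx)^n}\,T_k(\varphi).
\end{equation}
After clearing denominators both sides are polynomials in $x,y$. Hence \eqref{eq:toep} holds for all $x,y\ge0$. For related log-concavity results for geometric last passage percolation and Schur measures, see \cite{BKM}.

\begin{lemma}\label{lem:lc}
The sequence $(\Phi(k))_{k\ge1}$ is log-concave.
\end{lemma}

\begin{proof}
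Take $y=a/r$ and $x=1/y$. Then $G'$ has the law of $G$, and $\Phi(k+1)$ is a constant multiple of $T_k(\varphi)$ for $k\ge0$. The doubly infinite Toeplitz matrices of $1+xz$, $1+y/z$ and $(1-rz^{\pm1})^{-1}$ have nonnegative minors. By the Cauchy--Binet formula, so does that of $\varphi$. The Desnanot--Jacobi identity now gives
\[
T_{k+1}(\varphi)T_{k-1}(\varphi)=T_k(\varphi)^2-T_k(z\varphi)T_k(\varphi/z)\le T_k(\varphi)^2 .\qedhere
\]
\end{proof}

\subsection{A Fredholm formula}
Expand at infinity,
\[
F(z)=\sum_{j\le m}f_jz^j\quad(|z|>b),\qquad \tilde F(z)=\sum_{j\le n}\tilde f_jz^j\quad(|z|>a).
\]
As in \cite{BR00,FS}, we reach the stationary model as a limit of non-stationary ones.

\begin{proposition}\label{prop:fred}
For all parameters and all $k\ge1$, $\Phi(k)=\Psi[f,\tilde f,\mu](k)$, with $\mathbb X=\Z$.
\end{proposition}

\begin{proof}
On $\{k,k+1,\dots\}$ the functions $U,\tilde U$ and the kernel $L$ have finite support. So both sides are rational functions of $u$ without poles in $(0,1)$, and we may assume $p<a<1$. Then $b<1$. Formulas \eqref{eq:BR} and \eqref{eq:BO} with $x=y=0$ show that $\det(I-L)$ is the probability that the passage time without boundaries is at most $k$. In particular $I-L$ is invertible.

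Let $0<q<1$, $y=a/r$ and $x=q/y$. The substitution $z\mapsto-yz$ preserves $T_k$ and turns the symbol into $\varphi_+\varphi_-$, with
\[
\varphi_+=(1-qz)(1+az)^{-m},\qquad\varphi_-=(1-1/z)(1+b/z)^{-n}.
\]
Apply \eqref{eq:BO} in the annulus $1<|z|<\min(1/q,1/a)$. The prefactor is
\[
(1-q)^{-1}(1+a)^m(1+qb)^n(1-p)^{-mn},
\]
and $\varphi_-/\varphi_+$ is a constant multiple of $F(z)(1-1/z)/(1-qz)$. Since
\[
(z-1)(1-q\zeta)-(1-qz)(\zeta-1)=(1-q)(z-\zeta),
\]
integration over circles $|\zeta|<|z|$ in the annulus gives
\begin{align*}
L'(i-1,j-1)&=\oint\!\!\oint\frac{F(z)\,\zeta^{j}}{F(\zeta)\,z^{i+1}}\Big(\frac1{z-\zeta}+\frac{1-q}{(1-qz)(\zeta-1)}\Big)\frac{dz\,d\zeta}{(2\pi\ii)^2}\\
&=L(i,j)+(1-q)\,e_q(i)\,(1-\tilde U(j)),
\end{align*}
where $e_q(i)=q^iF(1/q)-\sum_{l>i}q^{i-l}f_l$. Hence \eqref{eq:toep}, with $k-1$ in place of $k$, becomes
\[
\sum_{j=0}^{k-1}q^j\,\P\{G'\le k-1-j\}=\det(I-L)\Big(\frac1{1-q}-\big\langle\one-\tilde U,\ e_q+(I-L)^{-1}Le_q\big\rangle\Big).
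\]
Let $q\uparrow1$. The left side tends to $\Phi(k)$. On the right, $e_q\to\one-U$ pointwise, and
\[
\langle\one-\tilde U,e_q\rangle=\frac{q^kF(1/q)}{1-q}-\langle\tilde U,\one\rangle-\langle\one-\tilde U,U\rangle+o(1).
\]
Also $(1-q^kF(1/q))/(1-q)\to k-\mu$. Because $(I-L)^{-1}L(\one-U)-U=(I-L)^{-1}(L\one-U)$, the limit is \eqref{eq:Psi2}.
\end{proof}

\section{Upper and lower bounds for the variance}\label{sec:order}

\subsection{Concentration}
Let $\tau=2+|D|^{1/2}+K^{1/3}$.

\begin{proposition}\label{prop:conc}
For all parameters, $\E\exp(c|G-\mu|/\tau)\le C$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:taylor} and \ref{lem:mgf} with $\lambda=1/\tau$ give $\E e^{(G-\mu)/\tau}\le C$. This controls the upper tail. It also gives $\E(\mu-G)^+=\E(G-\mu)^+\le C\tau$.

So with $k_1=\lceil\mu\rceil$ we have $\Phi(k_1)\le C_1\tau$ for an absolute constant $C_1\ge1$. With $k_2=k_1+\lceil eC_1\tau\rceil$, Jensen's inequality gives $\Phi(k_2)\ge k_2-\mu\ge eC_1\tau$. By Lemma \ref{lem:lc},
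\[
\Phi(k)\le C_1\tau\exp\Big(-\frac{k_1-k}{k_2-k_1}\Big),\qquad k\le k_1 .
\]
Since $\P\{G\le k-\tau\}\le\Phi(k)/\tau$, this controls the lower tail.
\end{proof}

\subsection{The two-sided bound}
Put $\psi=\min\{\e t,K^{1/2}+K^{2/3}\}$. Theorem \ref{thm:order} asserts that $\Var G\asymp|D|+\psi$.

\begin{proof}[Proof of Theorem \ref{thm:order} for $K\ge1/28$]
As $\e t\ge K$, we have $|D|+\psi\asymp|D|+K^{2/3}\asymp\tau^2$. Proposition \ref{prop:conc} gives the upper bound.

For the lower bound take $\lambda=c_1/\tau$, with $c_1$ a small absolute constant, and let $Q=\lambda(G-\mu)$. Lemmas \ref{lem:taylor} and \ref{lem:mgf} give
\[
\log\E e^{Q}\ge\tfrac14\big(|D|\lambda^2+K\lambda^3\big)\ge c,
\]
and Proposition \ref{prop:conc} gives $\E e^{3|Q|}\le C$. Since $\E Q=0$,
\[
c\le\E e^Q-1\le\E\big[Q^2e^{|Q|}\big]\le(\E Q^2)^{1/2}\big(\E\big[Q^2e^{2|Q|}\big]\big)^{1/2}\le C(\E Q^2)^{1/2}.
\]
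Therefore $\Var G\ge c\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order} for $K<1/28$]
If $|D|\ge(A+B)/3$, the claim follows from $|D|\le\Var G\le A+B$ and $\psi\le\sqrt{AB}$. So assume $1/2<A/B<2$ and, by transposition, $u\ge v$. Then
\[
K/\sqrt2\le K_*\le\sqrt2K,\qquad\Delta\le6K,\qquad K\le\psi\asymp\min\{\e t,\sqrt K\}.
\]

Let $\varsigma^2=np(1-p)$ be the variance of $\beta$. We have
\begin{equation}\label{eq:mad}
\E|\beta-np|\le\min\{2\varsigma^2,\varsigma\},\qquad\E|\beta-m|\ge c\min\{\varsigma^2,\varsigma\}.
\end{equation}
The first bound follows from the triangle and Cauchy--Schwarz inequalities. For the second, let $Q$ be the difference of two independent copies of $\beta$. Then $\E Q^2=2\varsigma^2$ and $\E Q^4\le2\varsigma^2+12\varsigma^4$, while H\"older's inequality gives $2\E|\beta-m|\ge\E|Q|\ge(\E Q^2)^{3/2}(\E Q^4)^{-1/2}$.

By \eqref{eq:id}, $\chi\varsigma^2=\vartheta^2(1-p)B\asymp\vartheta^2\e t$ and $\chi^2\varsigma^2\asymp u\vartheta^2K$. As $u\le\vartheta\le1$,
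\begin{equation}\label{eq:free}
\chi\min\{\varsigma^2,\varsigma\}\le C\psi,\qquad\text{and}\qquad \chi\min\{\varsigma^2,\varsigma\}\ge c\psi\ \text{ if }u\ge1/4 .
\end{equation}
The upper bound now follows from Lemma \ref{lem:bin}:
\[
\Var G\le|D|+2\Delta+\chi\E|\beta-np|\le|D|+C\psi .
\]

For the lower bound we first show that
\begin{equation}\label{eq:K10}
\Var G\ge K/10 .
\end{equation}
This is clear if $|D|>K/2$, so let $|D|\le K/2$. If $u\ge1/4$, the identity $u(m-\mu)=D+K_*/(1-v)$ gives $K/5\le m-\mu\le14K$. If $u<1/4$, then $K\le\sqrt{AB}\le2K$, and $\mu=A/(1-u)+B/(1-v)$ lies in $[2K,6K]$. Since $14K<1/2$, in both cases the distance $\theta$ from $\mu$ to $\Z$ is at least $K/5$. An integer valued variable with mean $\mu$ has variance at least $\theta(1-\theta)\ge\theta/2$. This proves \eqref{eq:K10}.

If $u<1/4$, then $\e>1/2$, and $\psi\le K/\e\le20\Var G$. If $u\ge1/4$, then \eqref{eq:mad}, \eqref{eq:free} and Lemma \ref{lem:bin} give $c\psi\le\Var G+6K\le61\Var G$. Together with $\Var G\ge|D|$, this completes the proof.
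\end{proof}

\section{Limit laws near characteristic directions}\label{sec:limits}

\subsection{A uniform contour bound}
To take limits in Proposition \ref{prop:fred} we need a bound on the coefficients $f_j$ that remains useful when the parameters degenerate.

\begin{lemma}\label{lem:contour}
Let $\Gamma$ be the circle with centre $1-R$ and radius $R$, where $R=1$ if $u\ge v$ and $R=1/(1+u-v)$ if $u<v$. It lies in $\{|z|\ge1\}$ and encloses $0$ and $-b$. If $D\ge0$, then for $j\in\Z$ and $z\in\Gamma$,
\[
|F(z)z^{-j}|\le\exp\big(-\tfrac12D_j|z-1|^2\big),\qquad D_j=D-(\mu-j\wedge n)^+ .
\]
\end{lemma}

\begin{proof}
The geometric claims follow from $R\ge1$ and $2R>1/(1-v)=1+b$. Write $\zeta=z-1$ and $\rho=|\zeta|^2$. Then
\[
F(z)=(1+u\zeta)^m(1+(1-v)\zeta)^{-n}z^n,
\]
and on $\Gamma$ we have $|1+x\zeta|^2=1+x(x-1/R)\rho$ for real $x$. Note also that $\chi-\tilde\chi=(u-v)(1-u-v)$.

If $u\ge v$, then $\tilde\chi\le\chi$ and $|z|=1$. Bernoulli's inequality gives
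\[
|F(z)|^2=(1-\chi\rho)^m(1-\tilde\chi\rho)^{-n}\le(1-\chi\rho)^{m-n\tilde\chi/\chi}\le e^{-D\rho}.
\]
If $u<v$, then $\chi<\tilde\chi$, so $D\ge0$ forces $m\ge n$. With $j'=\min\{j,n,\mu\}$,
\begin{align*}
2\log|F(z)z^{-j}|&\le(m-n)\log\big(1-u(1-v)\rho\big)+(n-j')\log\big(1+(v-u)\rho\big)\\
&\le\rho\big[-(m-n)u(1-v)+(n-j')(v-u)\big]\\
&=\rho\big[-D+(\mu-j')(v-u)\big]\le-\rho D_j .\qedhere
\end{align*}
\end{proof}

For real $h$, the function $F(e^hz)/F(e^h)$ is the function $F$ of the model with boundary odds $ae^h$ and $be^{-h}$. That model has $\Lambda'(h)$ and $\Lambda''(h)$ in place of $\mu$ and $D$. Let $\Gamma_h$ be its circle, and put $D_j(h)=\Lambda''(h)-(\Lambda'(h)-j\wedge n)^+$. When $D_j(h)\ge0$ we obtain
\begin{equation}\label{eq:coef}
f_j=\frac1{2\pi\ii}\oint_{\Gamma_h}\frac{F(e^hz)}{(e^hz)^{j}}\frac{dz}z,\qquad
\Big|\frac{F(e^hz)}{(e^hz)^{j}\,z}\Big|\le e^{\Lambda(h)-jh}\,e^{-D_j(h)|z-1|^2/2}.
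\end{equation}
On any circle through $1$, the chord $|z-1|$ is at least $2/\pi$ times the shorter arc from $1$ to $z$. So the bound is Gaussian in arc length, whatever the radius.

\begin{lemma}\label{lem:pass}
Along a sequence of parameters, suppose that either $\sigma\to\infty$, $k_0=\mu$ and $\mathbb X=\R$, or $\sigma=1$, $k_0=m$ and $\mathbb X=\Z$. Put $x_j=(j-k_0)/\sigma$, and assume that
\begin{enumerate}
\item[(i)] $k_0/\sigma\to\infty$ and $(\mu-k_0)/\sigma\to\nu$;
\item[(ii)] $\sigma f_j\to f^\infty(x)$ and $\sigma\tilde f_j\to\tilde f^\infty(x)$ whenever $x_j\to x\in\mathbb X$;
\item[(iii)] for every $M$, eventually $\sigma(|f_j|+|\tilde f_j|)\le C(M)e^{-x_j}$ for all $j$ with $x_j\ge-M$.
\end{enumerate}
Then $\Phi(k)/\sigma\to\Psi[f^\infty,\tilde f^\infty,\nu](s)$ whenever $x_k\to s\in\mathbb X$.
\end{lemma}

\begin{proof}
By (i), eventually $k\ge1$. Use Proposition \ref{prop:fred} and formula \eqref{eq:Psi} with this value of $\sigma$. By dominated convergence, $U(i)$, $\tilde U(i)$, $\sigma L(i,j)$, $(L\one)(i)$ and $\sigma^{-1}\langle\tilde U,\one\rangle$ converge to their limiting counterparts. The two kernels in \eqref{eq:Psi}, multiplied by $\sigma$, therefore converge pointwise, and they are bounded by $Ce^{-x_i}$. By Hadamard's inequality their $l\times l$ minors at $i_1,\dots,i_l$ are bounded by $C^ll^{l/2}e^{-x_{i_1}-\dots-x_{i_l}}$. So both Fredholm series converge, again by dominated convergence.
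\end{proof}

\subsection{The Baik--Rains regime}

\begin{proof}[Proof of Theorem \ref{thm:laws}(a)]
Let $\sigma=K^{1/3}$ and $k_0=\mu$. Condition (i) holds since $\mu\ge A+B\ge2K$. By Lemma \ref{lem:taylor},
\begin{equation}\label{eq:cubic}
\Lambda(s/\sigma)-\mu s/\sigma\longrightarrow ws^2+s^3/3\qquad\text{locally uniformly on }\mathbb C .
\end{equation}
Take $s_0=|w|+1$ and $h=s_0/\sigma$. Then $\Lambda'(h)=\mu+O(\sigma)$ and $\Lambda''(h)\ge(2+o(1))\sigma^2$. Also $n>\mu$ eventually, because
\[
(1-u)(n-\mu)=K_*/v-D\ge K-2|D| .
\]
Hence for each $M$, eventually $D_j(h)\ge\sigma^2$ for all $j$ with $x_j\ge-M$.

Parametrize $\Gamma_h$ by the signed arc length $\theta/\sigma$ from $1$. By \eqref{eq:coef}, $\sigma f_j$ is the integral in $\theta$ of a function bounded by $Ce^{-s_0x_j}e^{-2\theta^2/\pi^2}$. This gives (iii) for $f$. The radius of $\Gamma_h$ is at least $1$, so for fixed $\theta$ we have $\sigma\log(e^hz)\to s_0+\ii\theta$ and $\sigma z^{-1}dz/d\theta\to\ii$. By \eqref{eq:cubic} and dominated convergence, if $x_j\to x$ then
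\[
\sigma f_j\longrightarrow\frac1{2\pi\ii}\int_{s_0-\ii\infty}^{s_0+\ii\infty}e^{s^3/3+ws^2-xs}\,ds=f^w(x).
\]
Transposition gives the same statements for $\tilde f$, with limit $f^{-w}$.

By Lemma \ref{lem:pass} and monotonicity, the convex functions $s\mapsto\E(s-(G-\mu)/\sigma)^+$ converge pointwise to $\Psi[f^w,f^{-w},0]$. Their right derivatives, which are the distribution functions of $(G-\mu)/\sigma$, therefore converge to that of $\mathrm{BR}_w$. Since $\tau=O(\sigma)$, Proposition \ref{prop:conc} gives convergence of moments.
\end{proof}

\subsection{The transition near the flat edge}

\begin{proof}[Proof of Theorem \ref{thm:laws}(b)]
Here $\e^2=K/t\to0$. With $\delta=1-u$ we get $v<\delta\le2\e\to0$. By \eqref{eq:Kstar}, $B(\delta-v)=K_*\to\kappa$. In particular $B$, $A$ and $m$ tend to infinity. Put $\eta_l(x)=x^{l-1}/(1-x)$ and
\[
\alpha_l=m\delta^l-nv^l=D\eta_l(\delta)+B\big(\eta_l(\delta)-\eta_l(v)\big).
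\]
By the mean value theorem, $\alpha_1=m-\mu\to\kappa+d$, $\alpha_2\to\kappa$, and $|\alpha_l|\le Cl\delta^{l-2}$ for $l\ge3$. Consequently
\begin{equation}\label{eq:herm}
y^mF(1/y)=\frac{(1+\delta(y-1))^m}{(1+v(y-1))^n}=\exp\sum_{l\ge1}\frac{(-1)^{l-1}}l\alpha_l(y-1)^l\longrightarrow H(y)
\end{equation}
locally uniformly on $\mathbb C$. Thus $f_{m+j}\to f^{\kappa,d}(j)$ for each $j$. Since $f_{m+j}=0$ for $j>0$, conditions (ii) and (iii) of Lemma \ref{lem:pass} hold for $f$, with $\sigma=1$ and $k_0=m$.

For $\tilde f$ we apply \eqref{eq:coef} to the transposed model, with $h\ge1$ fixed. Let $\tilde\Lambda(s)=\log\tilde F(e^s)$. By \eqref{eq:herm}, $y^{-m}\tilde F(y)\to1/H(y)$, and
\[
\tilde\Lambda'(h)-m\to\kappa e^{2h}-(2\kappa+d)e^h,\qquad\tilde\Lambda''(h)\to2\kappa e^{2h}-(2\kappa+d)e^h .
\]
Given $M>0$, choose $h$ so large that the first limit is positive and $\kappa e^{2h}\ge M+2$. Then eventually
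\[
\tilde\Lambda''(h)-\big(\tilde\Lambda'(h)-(m+j)\wedge m\big)^+\ge1\qquad\text{for all }j\ge-M .
\]
So the integrand for $\tilde f_{m+j}$ is bounded by $Ce^{-hj}e^{-2\theta^2/\pi^2}$, where $\theta$ is arc length. This gives (iii). The radius of the circle tends to infinity, because $be^h\to0$ and $ae^{-h}\to\infty$. Dominated convergence gives
\[
\tilde f_{m+j}\longrightarrow\frac1{2\pi\ii}\int_{e^h-\ii\infty}^{e^h+\ii\infty}\frac{dy}{y^{j+1}H(y)}=\tilde f^{\kappa,d}(j).
\]
Lemma \ref{lem:pass} now shows that $\Phi(m+k)\to\Psi[f^{\kappa,d},\tilde f^{\kappa,d},-\kappa-d](k)$ for every $k\in\Z$. The second differences of $\Phi$ are the point probabilities of $G$. By Proposition \ref{prop:conc}, $G-m$ has uniformly exponential tails. Hence $G-m$ converges with all moments, and its limit satisfies the formula defining $\Xi_{\kappa,d}$.

It remains to see that every pair $(\kappa,d)$ arises from such a sequence, so that $\Xi_{\kappa,d}$ always exists. Take $p=1/2$, $u\uparrow1$, $n=\lceil\kappa/((1-u-v)\tilde\chi)\rceil$ and $m=\lceil(B+d)/\chi\rceil$. Then $K_*\to\kappa$ and $D\to d$. Hence $K\to\kappa$ and $t=K/\e^2\to\infty$.
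\end{proof}

\section{Off-characteristic directions and uniform asymptotics}\label{sec:final}

Write $\ell=\ell(K)=K^{1/2}+K^{2/3}$.

\subsection{The Gaussian regime}
As in \cite[Section 6]{CiG}, we cut out a characteristic rectangle. Transposing if necessary, suppose that $D\ge0$, and let $m'=\lceil B/\chi\rceil\le m$. The rectangle with corner $(m',n)$ has parameters $0\le D'<\chi\le\e$ and $K'\le K$. By Theorem \ref{thm:order} and Burke's property,
\begin{equation}\label{eq:cut}
\Var G_{m',n}\le C(\e+\ell),\qquad G-G_{m',n}\text{ is binomial with variance }D-D' .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:laws}(c)]
The first variance in \eqref{eq:cut} is $o(|D|)$. The second is asymptotic to $|D|$, which tends to infinity. The central limit theorem for binomial variables gives convergence in law. Proposition \ref{prop:conc} gives convergence of moments.
\end{proof}

\subsection{Joining the regimes}

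\begin{proposition}\label{prop:cases}
Suppose that $u\ge v$, $t\to\infty$, $K\to\kappa\in[0,\infty]$ and $D/\ell\to\xi\in[-\infty,\infty]$. Then $\Var G/(|D|+\ell)$ tends to a limit $\Theta(\kappa,\xi)\in(0,\infty)$. It equals $1$ if $|\xi|=\infty$, and otherwise
\[
(1+|\xi|)\,\Theta(\kappa,\xi)=
\begin{cases}
\E|\xi+Z|,&\kappa=0,\\
V(\kappa,\xi\ell(\kappa))/\ell(\kappa),&0<\kappa<\infty,\\
g(\xi/2),&\kappa=\infty .
\end{cases}
\]
\end{proposition}

\begin{proof}
For $t\ge1$ we have $\e\le\ell\le2\e t$. So Theorem \ref{thm:order} shows that any limit is positive and finite, and \eqref{eq:cut} gives $\Var G\sim|D|$ when $|\xi|=\infty$. For finite $\xi$ and $\kappa>0$, use Theorem \ref{thm:laws}(a) and (b).

Let $\xi$ be finite and $\kappa=0$. Then $\e\to0$, so $u\to1$, $v\to0$ and $\vartheta\to1$. By \eqref{eq:Kstar}, $|K_*-K|=O(\e\sqrt K)=O(K/\sqrt t)$. It follows that $\Delta=o(\sqrt K)$ and
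\[
\chi^2\Var\beta=\frac{u\vartheta^2K_*}{1-v}\sim K .
\]
Since $K/\chi^2\ge t$, we have $\Var\beta\to\infty$. By the central limit theorem and \eqref{eq:bin}, $\chi(m-\beta)/\sqrt K$ converges in law to $\xi+Z$, and it is bounded in $L^2$. Lemma \ref{lem:bin} now gives $\Var G/\sqrt K\to\E|\xi+Z|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Index the sequence by $N$. By passing to subsequences we may assume that $K_N\to\kappa$ and $D_N/\ell_N\to\xi$ as in Proposition \ref{prop:cases}.

By Theorem \ref{thm:laws}(b) and the last paragraph of its proof, for each $N$ we can choose another set of parameters, marked with hats, such that $\hat u\ge\hat v$, $\hat t\ge N$ and
\[
|\hat K/K_N-1|\le\frac1N,\qquad|\hat D-D_N|\le\frac{\ell_N}N,\qquad|\Var\hat G-V(K_N,D_N)|\le\frac{\ell_N}N .
\]
This second sequence has the same limits $\kappa$ and $\xi$. Proposition \ref{prop:cases}, applied to both sequences, shows that $\Var G$ and $V(K_N,D_N)$ are each asymptotic to $\Theta(\kappa,\xi)(|D_N|+\ell_N)$. This proves the first claim.

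Suppose $\kappa=\infty$, and put $w_N=D_N/(2K_N^{2/3})$. Every real $w$ occurs in Theorem \ref{thm:laws}(a), already with $p=u=1/2$. So we can choose a second sequence with $\hat u\ge\hat v$, $\hat K\ge N$ and
\[
|\hat D/(2\hat K^{2/3})-w_N|\le1/N,\qquad|\hat K^{-2/3}\Var\hat G-g(w_N)|\le1/N .
\]
Proposition \ref{prop:cases} then gives $g(w_N)/(1+2|w_N|)\to\Theta(\infty,\xi)$, which is the second claim. The claim for $\kappa=0$ holds because $\E|\xi+Z|/(1+|\xi|)$ extends continuously to $[-\infty,\infty]$, with value $1$ at both ends.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $(m,n)=(N,n_u(N))$ we have $0\le D<\tilde\chi\le\e$ and $t\sim(1-p)\vartheta N$. Therefore $D/\ell\le t^{-1/2}\to0$. Since $\e=u(1-u)/\vartheta$,
\[
K\sim\frac{(1-p)u^2(1-u)^2}{\vartheta}\,N .
\]
Apply Proposition \ref{prop:cases} with $\xi=0$, transposing first if $u<v$.
\end{proof}

\end{document}
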